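# ON THE $\mathbb L_p$-ERROR OF CONVEXITY CONSTRAINED ESTIMATORS IN SEVERAL VARIABLES

Claude

*Autonomous unpublished manuscript*

We consider the estimation of a convex or log-concave function of $d$ variables. The estimator is the projection, onto the constraint, of a kernel estimator with bandwidth of the optimal order $n^{-1/(d+4)}$. At this order the constraint remains active in the limit. For every $d\le5$ and every $p\ge1$, we prove that the $\mathbb L_p$-error over an interior region is asymptotically Gaussian. We express the variance in terms of a stationary random field and prove that it is positive. We also obtain the pointwise limit distribution. The main tool is a deterministic locality theorem, valid in every dimension: the influence of data at distance $r$ on a projection onto convex functions is, in mean square, at most of order $r^{-3+\varepsilon}$. The results apply to convex regression, to a convex Poisson intensity and to the maximum smoothed likelihood estimator of a log-concave density.

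**1. Introduction.** The global error of estimators of a monotone function of one variable is well understood. Central limit theorems for the $\mathbb L_p$-error were proved by Groeneboom, Hooghiemstra and Lopuhaä [11] and Kulikov and Lopuhaä [15] for the Grenander estimator, and by Durot [9] for isotonic regression. Durot [10] treated a general model that contains both, with goodness-of-fit testing in view. Lopuhaä and Musta [17] obtained the corresponding results for smoothed and isotonized kernel estimators. These works rest on the representation of an isotonic estimator as the slope of a concave majorant, which shows that distant observations have almost no influence.

No such representation is available for convex functions of several variables. For the least-squares and maximum likelihood estimators, the literature provides consistency and global risk bounds; see [6, 7, 8, 16, 20]. For a convex function of one variable, pointwise limits are given by Groeneboom, Jongbloed and Wellner [12] for least squares, and by Anevski and Hössjer [2] for the convex minorant of a kernel estimator. Aguilera, Forzani and Morin [1] give uniform rates for convexified smoothers in several variables. Without a constraint, the $\mathbb L_p$-error of a multivariate kernel estimator is asymptotically Gaussian [14], but there locality is built in. We know of no central limit theorem for the $\mathbb L_p$-error under an active convexity constraint in dimension $d\ge2$.

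In this paper we prove such a theorem. We study the projection of a kernel estimator onto the constraint, in the least-squares sense as in Mammen, Marron, Turlach and Wand [18], or in the smoothed likelihood sense as in Groeneboom, Jongbloed and Witte [13]. The bandwidth has the usual optimal order. The Hessian of the kernel estimator then has fluctuations of order one, so the projection changes the estimator at first order. The central difficulty is to show that this projection is local. We do so by localizing the optimality conditions in the space of *slopes*, where convexity can be preserved, instead of the space of positions.

The result has four limitations. It does not cover the unsmoothed least-squares and maximum likelihood estimators, for which we have not been able to settle the question. The central limit theorem requires $d\le5$. The error is measured away from the boundary. Finally, the centering is identified to first order only.

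Section 2 contains the general results and Section 3 applies them to three models. The locality theorem is proved in Section 4, the limit theorems in Section 5, and the results of Section 3 in Section 6.

**2. Main results.** Let $\Omega\subset\mathbb R^d$ be open and convex. The function to be estimated is $\lambda=a\circ\varphi$, where $\varphi$ is an unknown convex function and $a$ is a known $C^2$ function with $a'>0$. The choice $a(t)=t$ corresponds to a convex $\lambda$. The choice $a(t)=-e^{-t}$ corresponds to a log-concave $-\lambda$. We write $B(y,r)$ for an open ball, $B_r=B(0,r)$, and $\operatorname{av}_B h=|B|^{-1}\int_B h$.

Let $K$ be a $C^\infty$ function supported in $B_1$, with $\int K=1$ and $\int zK(z)\,dz=0$. Let $b=b_n$ satisfy $nb^{d+4}\to\nu\in(0,\infty)$. Given a random signed measure $\Lambda_n$ that estimates $\lambda(x)\,dx$, set
$$\tilde\lambda_n(x)=b^{-d}\int K\Big(\frac{x-z}{b}\Big)\Lambda_n(dz).$$

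DEFINITION 1. Let $A$ be a primitive of $a$, and let $\hat\varphi_n$ minimize $\int_\Omega\{A(f)-\tilde\lambda_nf\}$ over convex functions $f$. The constrained estimator of $\lambda$ is $\hat\lambda_n=a\circ\hat\varphi_n$.

The exact class of convex functions is specified in each application. We only use that $\hat\varphi_n$ cannot be improved by a convex modification inside a ball on which it is finite.

Let $U\subset\Omega$ be open. Put $\mu_n=b^{-2}(\mathbb E\tilde\lambda_n-\lambda)$ and
$$W_{n,x}(h)=b^{-d-2}\int h\Big(\frac{z-x}{b}\Big)(\Lambda_n-\mathbb E\Lambda_n)(dz).$$
We make the following assumptions, in which $D$ is an arbitrary compact subset of $U$.

(A1) $\varphi$ is $C^2$ on $U$, with a positive definite Hessian.

(A2) $\sup_D|\hat\varphi_n-\varphi|\to0$ in probability.

(A3) The restrictions of $\Lambda_n$ to disjoint subsets of $U$ are independent. For every $q\ge2$ there is $C>0$ such that $\mathbb E|W_{n,x}(h)|^q\le C\|h\|_\infty^q$ for all large $n$, all $x\in D$ and all measurable $h$ supported in $B_1$. There is a continuous $\tau>0$ on $U$ such that $W_{n,x_n}(h)\Rightarrow\mathcal N(0,\tau^2(x)\int h^2)$ whenever $x_n\to x\in U$ and $h$ is Riemann integrable with compact support.

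(A4) $\mu_n$ converges uniformly on $D$ to a continuous function $\mu$, and $b\nabla\mu_n$ is bounded on $D$ uniformly in $n$.

We first state the deterministic result. Fix $\kappa\ge1$. A *local problem* on a ball $B$ consists of functions $\phi\in C^2(B)$, $Z\in C^1(B)$ and $\alpha\in C^1(B\times\mathbb R)$ such that
$$\kappa^{-1}I\le D^2\phi\le\kappa I,\qquad\alpha(y,0)=0,\qquad\kappa^{-1}\le\partial_t\alpha\le\kappa,\qquad|\nabla_y\alpha(y,t)|\le\kappa|t|.$$
The *error* of a convex function $f:B\to\mathbb R$ is $v=f-\phi$, and its *residual* is $w=Z-\alpha(\cdot,v)$. We call $f$ a *solution* if
$$\int_B w\,(h-f)\le0\tag{1}$$
for every convex $h$ that equals $f$ outside a compact subset of $B$. For example, if $\alpha(y,t)=t$, the $\mathbb L_2$-projection of $\phi+Z$ onto the convex functions on any convex domain containing $B$ is a solution, whatever the data outside $B$.

THEOREM 1. *Let $d\ge1$ and $0<\gamma<3$. There are $\theta,c\in(0,1)$ and $C>0$, depending only on $d,\kappa,\gamma$, with the following property. Let $f_1,f_2$ be solutions of the same local problem on $B_r$, and let $\Gamma\ge1$ satisfy*
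$$\sup_{B_r}(|Z|+|\nabla Z|)\le\Gamma,\qquad\operatorname{av}_{B_r}|v_i|\le\theta r^2+\Gamma\quad(i=1,2).$$
*Then*
$$\sup_{B_{cr}}|v_i|\le C\Gamma\qquad\text{and}\qquad\big(\operatorname{av}_{B_{cr}}(f_1-f_2)^2\big)^{1/2}\le C\,\Gamma^C\,r^{-\gamma}.$$

Next we define the limit field. Let $d\le5$, let $W$ be a standard white noise on $\mathbb R^d$, and for $x\in U$ put
$$Z^x=\mu(x)+\tau(x)\,K*W,\qquad P_x(y)=\tfrac12a'(\varphi(x))\,y^\top D^2\varphi(x)\,y.$$
Let $\Pi_r$ be the projection onto convex functions in $\mathbb L_2(B_r)$. We show in Section 5 that
$$V^x=\lim_{r\to\infty}\Pi_r(P_x+Z^x)-P_x$$
exists locally uniformly in probability, is stationary, and has moments of all orders.

COROLLARY 1. *Assume* (A1)–(A4) *and $d\le5$. For every $x\in U$, the process $y\mapsto b^{-2}(\hat\lambda_n-\lambda)(x+by)$ converges in distribution to $V^x$ for the topology of locally uniform convergence.*

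Now let $\psi\not\equiv0$ be a continuous weight with compact support in $U$, and set
$$\mathcal J_n=b^{-2p}\int|\hat\lambda_n(x)-\lambda(x)|^p\,\psi(x)\,dx.$$
Our main result is the following.

THEOREM 2. *Assume* (A1)–(A4), *$d\le5$ and $p\ge1$. For every $x\in U$, the limit*
$$s_p^2(x)=\lim_{T\to\infty}T^{-d}\operatorname{var}\int_{[0,T]^d}|V^x(y)|^p\,dy$$
*exists and belongs to $(0,\infty)$. There is a deterministic sequence $m_{p,n}$, converging to $m_p=\int\mathbb E|V^x(0)|^p\,\psi(x)\,dx$, such that*
$$b^{-d/2}(\mathcal J_n-m_{p,n})\Rightarrow\mathcal N(0,\sigma_p^2),\qquad\sigma_p^2=\int s_p^2(x)\,\psi^2(x)\,dx>0.$$

Since the limit is nondegenerate, $m_{p,n}$ may be taken to be a median of $\mathcal J_n$. For $d=2$ and $b=n^{-1/6}$, the statistic is $n^{1/6}(n^{p/3}\int|\hat\lambda_n-\lambda|^p\psi-m_{p,n})$, which has the same normalization as in Theorem 2 of [10]. No upper bound on $p$ is needed, because $\psi$ vanishes near the boundary. Apart from (A2), nothing is assumed outside $U$. In particular, Theorem 1 prevents the boundary bias of $\tilde\lambda_n$ from spreading to the interior.

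The restriction $d\le5$ comes from the requirement $\gamma>d/2$. We do not know whether the exponent $3$ can be improved. Smoothing is needed because the proof of Lemma 4 differentiates $Z$.

Some ideas in the proof have a history. Lemma 1 is a weighted form of the sweeping conditions of Rochet and Choné [19], which say that the optimality conditions hold separately on the sets where the solution is affine. Perturbations built from supporting planes are standard in that subject; see [3]. Lemma 4 is an inequality of Caccioppoli type. The positivity of the variance combines a scaling argument with the Hammersley–Chapman–Robbins inequality [4].

**3. Applications.** In all three models we assume (A1) and $d\le5$, and we have
$$\mu(x)=\tfrac12\int z^\top D^2\lambda(x)\,z\,K(z)\,dz.$$

3.1. *The regression model.* Let $\Omega=(0,1)^d$ and $n=m^d$. We observe $Y_i=\lambda(x_i)+\varepsilon_{i,n}$ at the points $x_i=i/m$, $i\in\{1,\dots,m\}^d$. The errors are independent and centered. Let $\Lambda_n=n^{-1}\sum_iY_i\delta_{x_i}$ and $a(t)=t$, so that $\hat\lambda_n$ is the projection of $\tilde\lambda_n$ onto the convex functions in $\mathbb L_2(\Omega)$.

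THEOREM 3. *Assume that $\lambda$ is convex and bounded on $[0,1]^d$, that $\sup_{i,n}\mathbb E|\varepsilon_{i,n}|^q<\infty$ for all $q$, and that $\operatorname{var}\varepsilon_{i,n}=\sigma^2(x_i)$ for a continuous $\sigma>0$. Then* (A2)–(A4) *hold with $\tau^2=\sigma^2/\nu$.*

3.2. *The Poisson process model.* We observe independent Poisson processes $N_1,\dots,N_n$ on $\Omega=(0,1)^d$ with intensity $\lambda$. Let $\Lambda_n=n^{-1}\sum_iN_i$, and define $\hat\lambda_n$ as in Section 3.1.

THEOREM 4. *Assume that $\lambda$ is convex, bounded, and positive on $U$. Then* (A2)–(A4) *hold with $\tau^2=\lambda/\nu$.*

3.3. *The density model.* We observe an i.i.d. sample of size $n$ from a log-concave density $g=e^{-\varphi}$ on $\mathbb R^d$. Assume $K\ge0$, and let $\tilde g_n$ be the kernel density estimator. The maximum smoothed likelihood estimator $\hat g_n$ is the log-concave density that maximizes $\int\tilde g_n\log\hat g_n$. This is Definition 1 with $a(t)=-e^{-t}$, $\lambda=-g$, $\tilde\lambda_n=-\tilde g_n$ and $f$ ranging over coercive lower semicontinuous convex functions; see [8]. The independence required in (A3) fails here, and this modifies the variance.

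THEOREM 5. *Define $V^x$, $m_p$ and $\sigma_p^2$ with $\tau^2=g/\nu$, and let*
$$\rho(x)=\lim_{T\to\infty}T^{-d}\operatorname{cov}\Big(\int_{[0,T]^d}|V^x|^p,\ W([0,T]^d)\Big).$$
*For every $p\ge1$ there is a sequence $m_{p,n}\to m_p$ such that*
$$b^{-d/2}\Big(b^{-2p}\int|\hat g_n-g|^p\,\psi-m_{p,n}\Big)$$
*converges in distribution to the centered Gaussian law with variance $\sigma_p^2-(\int\psi\rho\sqrt g\,)^2$. This variance is positive.*

**4. Proof of Theorem 1.** In this section $C$ denotes a constant that depends only on $d,\kappa,\gamma$ and may change from line to line. Convexity is a local property, so a solution on a ball is a solution on every smaller ball. We begin by localizing (1) in the slope variable.

LEMMA 1. *Let $f$ be a solution, and $h$ a finite convex function, on a ball that contains the closed ball $\bar B$. Let $\eta\ge0$ be continuous with compact support in $\mathbb R^d$. Assume that $\partial f(y)\cap\operatorname{supp}\eta=\emptyset$ for all $y$ in a shell $S=\{y\in\bar B:\operatorname{dist}(y,\partial B)\le\varepsilon\}$, $\varepsilon>0$. Then*
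$$\int_B w\,\eta(\nabla f)\,(h-f)\le0.$$

PROOF. The set $\Xi=\bigcup_{y\in\bar B}\partial f(y)$ is compact. For $\xi\in\Xi$, let $\ell_\xi$ be the supporting affine function of $f$ with slope $\xi$, and let $d_\xi=f-\ell_\xi\ge0$. The function $d_\xi(y)$ is jointly continuous, and it vanishes exactly when $\xi\in\partial f(y)$. For $0<s\le1/(2\|\eta\|_\infty)$, define on $\bar B$
$$f_s=\max_{\xi\in\Xi}\{(1-s\eta(\xi))\ell_\xi+s\eta(\xi)h\}=f+\max_{\xi\in\Xi}\{s\eta(\xi)(h-f)-(1-s\eta(\xi))d_\xi\}.$$
The first expression shows that $f_s$ is convex.

By compactness, $d_\xi(y)$ is bounded away from zero for $y\in S$ and $\xi\in\Xi\cap\operatorname{supp}\eta$. Hence $f_s=f$ on $S$ for small $s$. Extended by $f$ outside $B$, the function $f_s$ is then admissible in (1).

The second expression shows that $(f_s-f)/s$ is uniformly bounded. If $f$ is differentiable at $y$, a maximizer $\xi_s$ satisfies $d_{\xi_s}(y)=O(s)$, whence $\xi_s\to\nabla f(y)$. Moreover, at $y$,
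$$\eta(\nabla f)(h-f)\le(f_s-f)/s\le\eta(\xi_s)(h-f).$$
The result follows from (1) by dominated convergence. □

LEMMA 2. *Let $f$ be convex on $B(y,t)$ and $v=f-\phi$. Then*
$$v(y)\le\operatorname{av}_{B(y,t)}v+\kappa t^2/2,\qquad|v(y)|\le C\operatorname{av}_{B(y,t)}|v|+\kappa t^2.$$
*If $|v|\le t^2$ on $B(y,t)$, then $|\xi-\nabla\phi(y)|\le Ct$ for every $\xi\in\partial f(y)$.*

PROOF. The first bound is Jensen's inequality. For the second, combine it with the average over $z\in B(y,t)$ of
$$-v(y)\le v(z)-2v\big((y+z)/2\big)+\kappa t^2/4.$$
For the last assertion, use $(\xi-\nabla\phi(y))\cdot z\le v(y+z)-v(y)+\kappa|z|^2/2$ for $|z|<t$. □

LEMMA 3. *There is $L=L(d,\kappa)$ such that, if $f$ is a solution on $B(y,L\sqrt m)$ with $|v|\le m$ and $|Z|\le m/L$ there, then $|v(y)|\le m/2$.*

PROOF. Take $y=0$ and put $\delta=m/L$. All constants below are independent of $L$, which is chosen large.

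Let $|z|\le L\sqrt m/2$, and let $\ell$ be the tangent plane of $\phi$ at $z$, lowered by $2\kappa\delta$. Then $\ell\le\phi-2\kappa\delta-|\cdot-z|^2/(2\kappa)$. The set $\{f<\ell\}$ is therefore contained in $B(z,\sqrt{2\kappa m})$. On this set $v<-2\kappa\delta$, so $w\ge\delta$. Taking $h=\max(f,\ell)$ in (1) shows that the set is empty. Thus
$$v\ge-2\kappa\delta\quad\text{on }B_{L\sqrt m/2}.\tag{2}$$

By Lemma 2, all subgradients of $f$ on the closure of this ball are within $C\sqrt m$ of $\nabla\phi$. Choose a continuous $\eta$ with values in $[0,1]$, equal to $1$ on $B(\nabla\phi(0),C_1\sqrt m)$ and supported in $B(\nabla\phi(0),2C_1\sqrt m)$. For a suitable $C_1$, we have $\eta(\nabla f)=1$ almost everywhere on $B_{\sqrt m}$. Also, for a suitable $C_2$, the subgradients at points with $C_2\sqrt m\le|z|\le L\sqrt m/2$ avoid the support of $\eta$.

Lemma 1 with $h=f-1$ gives $\int\eta(\nabla f)\,\alpha(\cdot,v)\le\delta\int\eta(\nabla f)$. By (2), $\alpha(\cdot,v)\ge v_+/\kappa-2\kappa^2\delta$. Therefore
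$$\int_{B_{\sqrt m}}v_+\le C\delta m^{d/2}.$$
Lemma 2 with $t^2=m/(2\kappa)$ now yields $v(0)\le C\delta+m/4$. Together with (2), this proves the lemma. □

LEMMA 4. *There are $c_1,C_1>0$, depending only on $d,\kappa$, with the following property. Let $f_1,f_2$ be solutions on $B_r$ with $|v_i|\le\Gamma$ and $|Z|+|\nabla Z|\le\Gamma$, where $\Gamma\ge1$ and $r\ge C_1\sqrt\Gamma$. Put $u=f_2-f_1$ and $e=r^{-d}\int_{B_r}u^2$. Then*
$$r^{-d}\int_{B_{c_1r}}u^2\le C\Gamma^3\Big(\frac er+\frac{e^{2/3}}{r^2}\Big).$$

PROOF. Subtracting an affine function from $\phi$, $f_1$ and $f_2$, we may assume $\nabla\phi(0)=0$. Then $|y|/\kappa\le|\nabla\phi(y)|\le\kappa|y|$. By Lemma 2, the subgradients of $f_i$ are within $C\sqrt\Gamma$ of $\nabla\phi$ on $B_{3r/4}$. In particular, $w_2$ is Lipschitz there, with $|w_2|+|\nabla w_2|\le C\Gamma$.

Let $\eta$ be smooth, with values in $[0,1]$, equal to $1$ on $B_{r/(8\kappa)}$ and supported in $B_{r/(4\kappa)}$. We choose it so that $|\nabla\eta|\le C/r$ and $|D^2\eta|\le C/r^2$. If $C_1$ is large, Lemma 1 applies to both solutions on $B_{r/2}$, and $\eta(\nabla f_1)=1$ almost everywhere on $B_{c_1r}$, where $c_1=1/(16\kappa^2)$. With all integrals taken over $B_{r/2}$, we obtain
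$$\int w_1\,\eta(\nabla f_1)\,u\le0\le\int w_2\,\eta(\nabla f_2)\,u.$$
Since $(w_1-w_2)u\ge u^2/\kappa$, it follows that
$$\frac1\kappa\int\eta(\nabla f_1)\,u^2\le\int w_2\,u\,\{\eta(\nabla f_2)-\eta(\nabla f_1)\}.\tag{3}$$

Let $\beta=(\nabla\eta)\circ\nabla\phi$. This $C^1$ vector field vanishes outside $B_{r/4}$ and satisfies $|\beta|\le C/r$ and $|\operatorname{div}\beta|\le C/r^2$. Moreover,
$$|\eta(\nabla f_2)-\eta(\nabla f_1)-\beta\cdot\nabla u|\le C\sqrt\Gamma\,r^{-2}|\nabla u|.$$
The main term in (3) is quadratic in $u$ after an integration by parts:
$$\int w_2\,u\,\beta\cdot\nabla u=-\frac12\int u^2\operatorname{div}(w_2\beta)\le C\Gamma r^{d-1}e.\tag{4}$$
The remaining term is at most
$$C\Gamma^{3/2}r^{-2}\,(r^de)^{1/2}\Big(\int|\nabla u|^2\Big)^{1/2}.\tag{5}$$

To bound the last integral, note that $D^2f_i$ is a positive semidefinite measure. Its total variation on $B_{2r/3}$ is at most a constant times the mass of $\Delta f_i$. This mass is at most $Cr^d$, because $|\nabla f_i|\le Cr$ on $B_{3r/4}$. Let $u_t$ be a mollification of $u$ at scale $t\le1$. Then
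$$\int|\nabla u-\nabla u_t|^2\le C\sqrt\Gamma\int|\nabla u-\nabla u_t|\le C\sqrt\Gamma\,t\,r^d,\qquad\int|\nabla u_t|^2\le Ct^{-2}r^de.$$
We may assume $e>0$. Taking $t=\min(1,e^{1/3})$ and using $e\le C\Gamma^2$, we get $\int|\nabla u|^2\le C\Gamma^{4/3}r^de^{1/3}$. Inserting this in (5), and combining with (3) and (4), proves the lemma. □

We now prove Theorem 1. Let $v$ be either error, and let $\theta_0>0$ satisfy $L\sqrt{\theta_0}\sum_{k\ge0}2^{-k/2}=1/4$. Apply Lemma 2 with $t$ a small multiple of $r$, and then choose $\theta$ small. This gives
$$|v|\le\theta_0r^2/2+C_3\Gamma\quad\text{on }B_{r/2}.$$
If $C_3\Gamma\ge\theta_0r^2/2$, then $|v|\le2C_3\Gamma$ there. Otherwise, apply Lemma 3 successively with $m=2^{-k}\theta_0r^2$, $k=0,1,\dots$, as long as $m\ge L\Gamma$. Each application halves the bound and reduces the radius by $L\sqrt m$, so the total loss of radius is at most $r/4$. In both cases, $|v|\le C\Gamma$ on $B_{r/4}$.

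Put $e_j=\operatorname{av}_{B_{c_1^jr/4}}u^2$, so that $e_0\le C\Gamma^2$. By Lemma 4, a bound $e_j\le C\Gamma^Cr^{-\gamma_j}$ implies the same type of bound for $e_{j+1}$, with
$$\gamma_{j+1}=\min(\gamma_j+1,\ 2+2\gamma_j/3).$$
Starting from $\gamma_0=0$, this sequence increases to $6$. It thus exceeds $2\gamma$ after a number of steps that depends only on $\gamma$. Lemma 4 applies at all these steps unless $r\le C\sqrt\Gamma$, and in that case the conclusion follows from $|u|\le C\Gamma$. □

**5. Proof of Theorem 2.** Throughout this section, $c$ is the constant of Theorem 1 for the exponent $2.9$, and $\gamma=11/4$. Thus $\gamma>d/2$. We write $\|\cdot\|_q$ for the $\mathbb L_q(\mathbb P)$-norm.

Consider a local problem with $Z$ bounded on a ball $B$. The strongly convex functional
$$f\mapsto\int_B\Big\{\int_0^{f-\phi}\alpha(y,t)\,dt-Z\,(f-\phi)\Big\}\,dy$$
has a unique minimizer among the convex functions in $\mathbb L_2(B)$. We denote its error by $v_B$. This minimizer satisfies (1) for every convex $h\in\mathbb L_2(B)$, so it is a solution. Taking $h=\phi$ gives
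$$\|v_B\|_{\mathbb L_2(B)}\le\kappa\|Z\|_{\mathbb L_2(B)}.\tag{6}$$
We call a random $Z$ *regular* if, for every $q$, the supremum of $|Z|+|\nabla Z|$ over a set of diameter one has a $q$th moment bounded uniformly in the set.

LEMMA 5. *Let $Z$ be regular and $r\ge1$. Let $B,B'$ be balls of radius at most $4r$ that contain $B(y,r)$. For all $q\ge1$ and $\varepsilon>0$,*
$$\Big\|\sup_{B(y,cr)}|v_B|\Big\|_q\le Cr^\varepsilon,\qquad\Big\|\big(\operatorname{av}_{B(y,cr)}(v_B-v_{B'})^2\big)^{1/2}\Big\|_q\le Cr^{-2.8}.$$
*The constant depends only on $d,\kappa,q,\varepsilon$ and the moment bounds on $Z$.*

PROOF. By (6), Theorem 1 applies on $B(y,r)$ with $\Gamma=1+4^d\kappa\sup_{B\cup B'}(|Z|+|\nabla Z|)$. The set $B\cup B'$ is covered by $O(r^d)$ sets of diameter one. Since moments of all orders are available, $\|\Gamma\|_q=O(r^\varepsilon)$ for every $q$ and $\varepsilon$. □

Let $\mathcal Q_j$ be the partition of $\mathbb R^d$ into dyadic cubes of side $2^j$, $j\ge0$. For $Q\in\mathcal Q_j$, let $B_Q$ be the concentric ball of radius $2^j\sqrt d/c$. It is contained in $B_{Q'}$, where $Q'$ is the parent of $Q$. Define the field $v_j$ by $v_j=v_{B_Q}$ on each $Q\in\mathcal Q_j$. If $G$ satisfies
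$$|G(y,t)-G(y,t')|\le C(|t|+|t'|)^{p-1}|t-t'|,$$
then Lemma 5 and Hölder's inequality give
$$\Big\|\int_Q|G(\cdot,v_{j+1})-G(\cdot,v_j)|\Big\|_2\le C\,2^{j(d-\gamma)},\qquad Q\in\mathcal Q_j.\tag{8}$$

• *Step* 1. First we construct the limit field. Consider the local problem on $\mathbb R^d$ with $\phi=P_x$, $\alpha(y,t)=t$ and a stationary regular $Z$. By Lemma 5, the distance in $\mathbb L_2(B(y,cr))$ between $v_{B(y,r)}$ and $v_{B(y,2r)}$ has all its $\|\cdot\|_q$-norms of order $r^{d/2-2.8}$. This is summable over dyadic $r$.

Hence $v_{B(y,r)}$ converges locally in $\mathbb L_2$, in probability, as $r\to\infty$. Lemma 5 also shows that the limit $V[Z]$ does not depend on $y$, so it is stationary. The convergence is locally uniform because $P_x+v_{B(y,r)}$ is convex. By Lemma 2, the supremum of $|V[Z]|$ over a unit ball has moments of all orders. We have $V^x=V[Z^x]$.

Write $V=V[Z]$, and write $V_j$ for the field $v_j$ in this problem. Summing the bounds of Lemma 5 over the scales above $2^j$ gives
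$$\Big\|\int_Q\big||V|^p-|V_j|^p\big|\Big\|_2\le C\,2^{j(d-\gamma)},\qquad Q\in\mathcal Q_j.\tag{9}$$

Now let $Z=Z^x$ and $C_T=[0,T)^d$, with $2^{m-1}<T\le2^m$. For $k<m$, write
$$|V|^p-|V_k|^p=(|V|^p-|V_m|^p)+\sum_{k\le j<m}(|V_{j+1}|^p-|V_j|^p).$$
The integral over $C_T$ of the $j$th difference is a sum over $O(T^d2^{-jd})$ cubes. Each term depends only on the restriction of $W$ to a ball of radius $O(2^j)$. By (8), the variance of this sum is $O(T^d2^{j(d-2\gamma)})$. Together with (9), this yields
$$\operatorname{var}^{1/2}\int_{C_T}(|V|^p-|V_k|^p)\le C\,T^{d/2}\,2^{k(d/2-\gamma)}.\tag{10}$$

For fixed $k$, finite range dependence shows that $T^{-d}\operatorname{var}\int_{C_T}|V_k|^p$ converges to
$$s_{p,k}^2(x)=2^{-kd}\sum_{Q'\in\mathcal Q_k}\operatorname{cov}\Big(\int_Q|V_k|^p,\int_{Q'}|V_k|^p\Big),$$
where $Q\in\mathcal Q_k$ is arbitrary. By (10), the limit $s_p^2(x)$ exists and is finite, and $s_{p,k}\to s_p$ uniformly on compact subsets of $U$. The same argument shows that the limit $\rho(x)$ in Theorem 5 exists, that $|\rho|\le s_p$, and that $\rho$ is the locally uniform limit of its analogues $\rho_k$ for $V_k$.

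• *Step* 2. Next we replace $\hat\lambda_n$ by local approximations. Let $D\subset U$ be a finite union of closed cubes whose interior contains $\operatorname{supp}\psi$. Modify $a$ outside a neighborhood of $\varphi(D)$ so that $a'$, $1/a'$ and $a''$ are bounded. By (A2), with probability tending to one this does not change $a\circ\hat\varphi_n$ on $D$. On $D/b$, define
$$\phi_n(y)=b^{-2}\varphi(by),\qquad Z_n(y)=b^{-2}(\tilde\lambda_n-\lambda)(by),$$
$$\alpha_n(y,t)=b^{-2}\{a(\varphi(by)+b^2t)-a(\varphi(by))\}.$$
These functions form a local problem on every ball in $D/b$, with $\kappa$ independent of $n$. With probability tending to one, $b^{-2}\hat\varphi_n(b\,\cdot)$ is a solution on all these balls. Its error is $\hat v=b^{-2}(\hat\varphi_n-\varphi)(b\,\cdot)$.

We have $Z_n(y)=\mu_n(by)+W_{n,by}(K(-\,\cdot))$. By (A3), the second term and its first two derivatives have bounded moments of all orders. Sobolev's inequality and (A4) show that $Z_n$ is regular, uniformly in $n$.

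Let $J$ be the largest integer with $2^J\le\varepsilon_0/b$. Here $\varepsilon_0>0$ is so small that $B_Q+B_1\subset D/b$ for every $Q\in\mathcal Q_J$ that meets $b^{-1}\operatorname{supp}\psi$. There are $O(1)$ such cubes. Put
$$G(y,t)=\psi(by)|\alpha_n(y,t)|^p,\qquad L_j=\int G(y,v_j(y))\,dy\quad(j\le J).$$
With probability tending to one, $b^{-d}\mathcal J_n=\int G(\cdot,\hat v)$.

By (A2), $\sup_{D/b}|\hat v|=o_{\mathbb P}(2^{2J})$. Theorem 1 therefore applies to $\hat v$ and $v_{B_Q}$ on each of the above balls $B_Q$, with $\Gamma=O_{\mathbb P}(b^{-\varepsilon})$ for every $\varepsilon>0$. Hence
$$b^{-d}\mathcal J_n-L_J=O_{\mathbb P}(b^{\gamma-d})=o_{\mathbb P}(b^{-d/2}).\tag{11}$$
We define $m_{p,n}=b^d\,\mathbb EL_J$.

The difference $L_{j+1}-L_j$ is a sum over $O((b2^j)^{-d})$ cubes. By (A3), these terms have a dependency graph of bounded degree. Using (8) and summing over $k\le j<J$, we obtain
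$$b^d\operatorname{var}(L_J-L_k)\le C\,2^{k(d-2\gamma)},\qquad b^d\,|\mathbb E(L_J-L_k)|\le C\,2^{-k\gamma}.\tag{12}$$

• *Step* 3. Here we find the local limit. Let $by_n\to x$, where $x$ is an interior point of $D$. By (A3) and (A4), the finite-dimensional distributions of $Z_n(y_n+\cdot)$ converge to those of $Z^x$. Regularity gives tightness for the topology of locally uniform convergence. By Skorokhod's theorem, we may assume that $Z_n(y_n+\cdot)\to Z^x$ locally uniformly.

Adding an affine function to $\phi$ does not change $v_B$. After its tangent plane at $0$ is subtracted, $\phi_n(y_n+\cdot)$ converges locally uniformly to $P_x/a'(\varphi(x))$. Also, $\alpha_n(y_n+y,t)\to a'(\varphi(x))\,t$ locally uniformly.

Fix a ball $B$. Let $f_n$ and $f$ be the minimizers on $B$ for the translated problem and for the limit problem. Let $w_n[f]$ and $w[f]$ be the residuals of $f$ in these two problems. Adding the two variational inequalities gives
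$$\|f_n-f\|_{\mathbb L_2(B)}\le\kappa\,\|w_n[f]-w[f]\|_{\mathbb L_2(B)}.$$
The right-hand side tends to zero by dominated convergence. Since $f_n$ is convex, it converges to $f$ locally uniformly in $B$. Moreover, $a'(\varphi(x))f$ is the $\mathbb L_2(B)$-projection of $P_x+Z^x$ onto convex functions. Consequently, jointly for finitely many balls and locally uniformly in each,
$$\alpha_n(\cdot,v_{y_n+B})(y_n+\cdot)\ \Rightarrow\ \text{the error of this projection on }B.\tag{13}$$

• *Step* 4. Now we prove asymptotic normality. Fix $k$ and write $L_k=\sum_{Q\in\mathcal Q_k}X_Q$, where $X_Q=\int_QG(\cdot,v_k)$. By Lemma 5, these variables have bounded moments of all orders.

Let $Q_n(x)$ be the cube of $\mathcal Q_k$ that contains $x/b$. Applying (13) with $y_n$ a corner of $Q_n(x)$, we get
$$2^{-kd}\sum_{Q'}\operatorname{cov}(X_{Q_n(x)},X_{Q'})\to\psi^2(x)\,s_{p,k}^2(x).$$
The left-hand side is bounded, vanishes outside $D$, and has integral $b^d\operatorname{var}L_k$. Thus $b^d\operatorname{var}L_k\to\int\psi^2s_{p,k}^2$.

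The $O(b^{-d})$ nonzero variables $X_Q$ have bounded third moments and a dependency graph of bounded degree. For a sum of $N$ such variables with variance of order $N$, the central limit theorem holds; see [5]. Hence
$$b^{d/2}(L_k-\mathbb EL_k)\Rightarrow\mathcal N\Big(0,\int\psi^2s_{p,k}^2\Big).$$
If the limiting variance is zero, this follows instead from Chebyshev's inequality. Letting $k\to\infty$ and using (11), (12) and Step 1 proves the convergence stated in Theorem 2.

In the same way, $b^d\,\mathbb EL_k\to\int\psi(x)\,\mathbb E\operatorname{av}_Q|V^x_k|^p\,dx$. By (9) and (12), $m_{p,n}\to m_p$.

• *Step* 5. It remains to show that $s_p(x)>0$. Fix $x$, omit it from the notation, and absorb $\tau$ into $K$. Thus $Z=\mu+K*W$ with $\int K\neq0$. Put $M=\mathbb E|V(0)|^p$.

We first check that $M>0$. Otherwise $V\equiv0$ almost surely, and the minimizers $f_r$ on $B_r$ converge to $P$ locally uniformly, almost surely along a subsequence. Their gradients then converge almost everywhere. Lemma 1 with $h=f_r\pm1$ gives, in the limit, $\int Z\,\eta(\nabla P)=0$ for every continuous $\eta\ge0$ with compact support. This forces $Z\equiv0$, a contradiction.

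Next we use scale invariance. Since $P(y)=t^2P(y/t)$, we have $V[t^2Z(\cdot/t)]=t^2V(\cdot/t)$. The field $t^2Z(\cdot/t)$ has the same law as
$$Z_t=t^2\mu+K_t*W,\qquad K_t=t^{2-d/2}K(\cdot/t).$$
Therefore $\mathbb E|V[Z_t](0)|^p=t^{2p}M$.

Take $t=1+\delta$ with $\delta>0$ small. Then $K_t=K+\delta\dot K+O(\delta^2)$ in $\mathbb L_2$, for some $\dot K\in\mathbb L_2$. The Fourier transform of $K$ is analytic, hence nonzero almost everywhere. Given $\varepsilon>0$, there is thus $h\in C_c^\infty$ with $\|\dot K-K*h\|_{\mathbb L_2}\le\varepsilon$. Define
$$W'=W+\delta\Big(h*W+\frac{2\mu}{\int K}\Big),\qquad Z'=\mu+K*W'.$$
Then $\|Z'(0)-Z_t(0)\|_2\le\varepsilon\delta+O(\delta^2)$. For $\delta$ small enough, depending on $h$, the fields $Z_t$ and $Z'$ are regular with bounds that do not depend on $h$ or $\delta$.

The projection $\Pi_r$ is a contraction. Average this contraction inequality over $B_{cr}$, let $r\to\infty$, and use stationarity. This gives
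$$\|V[Z'](0)-V[Z_t](0)\|_2\le C\,\|Z'(0)-Z_t(0)\|_2.$$
Fixing $\varepsilon$ small, we conclude that for all small $\delta$,
$$\mathbb E|V[Z'](0)|^p\ge M+pM\delta.\tag{14}$$

Let $T=2^j$, $Q=C_T$ and $\delta=T^{-d/2}$. The variable $S(W)=\int_Q|V_j|^p$ depends only on the restriction of $W$ to $B_Q+B_1$, a ball of volume $O(T^d)$. By (9) and (14),
$$\mathbb ES(W')-\mathbb ES(W)\ge pM\,T^{d/2}-O(T^{d-\gamma}).\tag{15}$$

On this ball, $W'$ is Gaussian with a mean $\zeta$ and a covariance operator $I+E$ that satisfy
$$\|\zeta\|_{\mathbb L_2}=O(1),\qquad\|E\|_{\rm HS}=O(1),\qquad\|E\|_{\rm op}=O(\delta).$$
Its law therefore has a density with respect to that of $W$. The second moment of this density is
$$\det(I-E^2)^{-1/2}\exp\langle\zeta,(I-E)^{-1}\zeta\rangle=O(1).$$
By the Cauchy–Schwarz inequality, the left-hand side of (15) is at most $C\operatorname{var}^{1/2}S(W)$. By (9) and Step 1, $\operatorname{var}^{1/2}S(W)=T^{d/2}(s_p+o(1))$. Letting $j\to\infty$ gives $s_p\ge pM/C>0$. This completes the proof of Theorem 2. □

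PROOF OF COROLLARY 1. Take $D$ in Step 2 to be a neighborhood of $x$. Apply Lemma 5 to the balls $B(x/b,2^i)$, from $i=j$ up to a radius of order $1/b$. On the last ball, compare with $\hat v$ by Theorem 1, as in (11). On any fixed ball centered at $x/b$, the $\mathbb L_2$-distance between $\hat v$ and $v_{B(x/b,2^j)}$ is then $O_{\mathbb P}(2^{j(d/2-\gamma)})$, uniformly in large $n$. Now use (13) and let $j\to\infty$. Convexity of $\phi_n+\hat v$ turns local $\mathbb L_2$ convergence into locally uniform convergence. □

**6. Proof of the results of Section 3.**

6.1. *Proof of Theorem* 3. The variable $W_{n,x}(h)$ is a sum of $O(nb^d)$ independent centered terms, with weights at most $\|h\|_\infty/(nb^{d+2})$. The moment bound in (A3) follows from the Marcinkiewicz–Zygmund inequality. If $x_n\to x$, the variance of $W_{n,x_n}(h)$ is a Riemann sum that converges to $\nu^{-1}\sigma^2(x)\int h^2$. Lyapunov's theorem completes the proof of (A3).

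The rescaled design has mesh $(mb)^{-1}\asymp b^{4/d}$. By the Poisson summation formula, Riemann sums of a fixed function in $C_c^\infty$ on any translate of this lattice have error $O(b^N)$ for every $N$. Expand $\lambda$ to second order around $x$, and apply this to $K$ and $\nabla K$ multiplied by monomials of degree at most two. Uniformly on $D$, we get
$$\mathbb E\tilde\lambda_n=\lambda+b^2\mu+o(b^2),\qquad\nabla\mathbb E\tilde\lambda_n=\nabla\lambda+O(b),$$
which is (A4).

Finally, the variance of $\tilde\lambda_n$ is $O((nb^d)^{-1})$. Its bias is bounded and tends to zero at every point of $\Omega$. Hence
$$\|\hat\lambda_n-\lambda\|_{\mathbb L_2(\Omega)}\le\|\tilde\lambda_n-\lambda\|_{\mathbb L_2(\Omega)}\to0$$
in probability. For convex functions, this implies (A2). □

6.2. *Proof of Theorem* 4. For $k\ge2$, the $k$th cumulant of $W_{n,x}(h)$ is
$$nb^d\,(nb^{d+2})^{-k}\int h^k(z)\,\lambda(x+bz)\,dz=O(b^{2k-4}\|h\|_\infty^k).$$
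Along $x_n\to x$, the second cumulant converges to $\nu^{-1}\lambda(x)\int h^2$ and the higher ones tend to zero. This proves (A3). Taylor's formula gives (A4), and (A2) follows as in Section 6.1. □

6.3. *Proof of Theorem* 5. We use Theorems 2.2 and 2.15 of [8]. They state that the log-concave projection exists and is unique for every law with a finite first moment that is not supported by a hyperplane. They also state that convergence to such a law in the Wasserstein distance of order one implies locally uniform convergence of the projected densities in the interior of the limiting support. The law with density $\tilde g_n$ converges to $g$ in this distance almost surely, so (A2) holds.

Choose $D$ as in Step 2, and put $\pi=\int_Dg$, so that $0<\pi<1$. Let $\mathbb P^*$ be the model in which the sample is replaced by a Poisson process of intensity $ng$. Under $\mathbb P^*$, (A3) and (A4) hold as in Section 6.2. The variables $L_j$ depend only on the points in $D$. Define $m_{p,n}=b^d\,\mathbb E^*L_J$, which tends to $m_p$ by Step 4.

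Let $N$ be the number of points in $D$, and let $\xi_n=(N-n\pi)/\sqrt n$. The law of the points in $D$ under $\mathbb P$ has density
$$\ell_n=\frac{\mathbb P\{\operatorname{Poisson}(n(1-\pi))=n-N\}}{\mathbb P\{\operatorname{Poisson}(n)=n\}}$$
with respect to their law under $\mathbb P^*$. By the local limit theorem, uniformly in $N$,
$$\ell_n=(1-\pi)^{-1/2}\exp\Big(-\frac{\xi_n^2}{2(1-\pi)}\Big)+o(1).$$
In particular, $\ell_n$ is bounded. The bound $\Gamma=O_{\mathbb P}(b^{-\varepsilon})$ in Step 2 therefore holds under $\mathbb P$, and so does (11).

Under $\mathbb P^*$, the variable $b^{-d/2}\xi_n$ is a sum of independent contributions of the cubes $Q\in\mathcal Q_k$, with bounded moments. By (A3), these contributions converge jointly with $Z_n$. At an interior point $x$ of $D$, the limit is $-\sqrt{g(x)}\,W(Q)$. Apply Step 4 to the sum of $X_Q$ and a fixed multiple of this contribution. Letting $k\to\infty$ and using (12) and $\rho_k\to\rho$, we find that
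$$\big(b^{d/2}(L_J-\mathbb E^*L_J),\ \xi_n\big)\Rightarrow(S,\xi)\quad\text{under }\mathbb P^*.$$
Here $(S,\xi)$ is a centered Gaussian pair with variances $\sigma_p^2$ and $\pi$, and covariance $\chi=-\int\psi\rho\sqrt g$.

Under $\mathbb P$, the limit law is reweighted by the limit of $\ell_n$. The variable $\xi$ remains centered Gaussian, now with variance $\pi(1-\pi)$, and the conditional law of $S$ given $\xi$ is unchanged. Thus $S$ is centered Gaussian with variance
$$\sigma_p^2-\frac{\chi^2}{\pi}+\frac{\chi^2}{\pi^2}\,\pi(1-\pi)=\sigma_p^2-\chi^2.$$
Since $|\rho|\le s_p$, the Cauchy–Schwarz inequality gives $\chi^2\le\pi\sigma_p^2<\sigma_p^2$. □
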